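\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\ud{\mathrm{d}}
\def\p{\partial}
\def\vol{\mathrm{vol}}
\def\tr{\mathrm{Tr}\,}
\def\img{\mathrm{Im}\,}
\def\spann{\mathrm{Span}}
\def\cll{\mathcal{L}}
\def\clw{\mathcal{W}}
\def\clo{\mathcal{O}}

\begin{document}

\title{Dual Affine Coordinates from Unstable Three-Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Fei's theorem that an $F$-harmonic 3-form of type $\clo_0^+$ on a symplectic 6-manifold determines a Lagrangian foliation whose leaves carry dual Hessian structures with Monge-Amp\`ere potentials. Both systems of affine coordinates are written down directly, and the Nijenhuis tensor plays no role. Separately, we give a short proof, valid for all orbit types at once, that $F$-harmonic forms are $K$-integrable and $Q$-integrable.
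\end{abstract}

\section{Introduction}

Stable 3-forms in dimension six have been a standard tool in Calabi-Yau geometry since the work of Hitchin \cite{H00}. Unstable forms appear in the classification of orbits \cite{Bry} and in integrability problems \cite{BV,DPT}. Fei \cite{F24,F25} related them to degenerations of Calabi-Yau structures and to the SYZ conjecture \cite{SYZ}. The main theorem of \cite{F24}, stated there as Theorems 4.3 and 4.5, says that certain unstable forms produce a Lagrangian foliation, with two dual Hessian structures on every leaf whose potentials solve a real Monge-Amp\`ere equation.

The proof in \cite{F24} rests on the vanishing of the Nijenhuis tensor of Hitchin's endomorphism $K$. This comes from a long computation, which is retained in \cite[Section 3]{F25}. It is used in \cite{F24} to show that a connection on the leaves has no torsion. Flatness, the Codazzi equation and the invariance of the volume form are then verified one at a time.

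Here we construct the affine coordinates instead. Contracting the symplectic form with one transverse coordinate field, and the 3-form with two, gives two coframes on a leaf. They are closed because the two forms are closed. They differ from a fixed orthogonal coframe by a unimodular matrix and by its inverse transpose, up to a constant factor. The whole theorem (Theorem \ref{main} below) can be read off from these two facts. The only results we use are the Frobenius theorem and the Poincar\'e lemma.

The model for this argument is Hitchin's treatment \cite{H97} of the moduli space of special Lagrangian submanifolds, which builds on McLean \cite{McL}. There, contractions of two closed forms with normal fields give closed forms on a submanifold, and their periods give Legendre dual coordinates on the moduli space. Our adaptation takes place on a single leaf and needs neither periods nor compactness. The affine structure coming from the symplectic form alone is classical \cite{W}.

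Section 2 contains the linear algebra. Section 3 reproves the general integrability theorem \cite[Theorem 3.7]{F24} and corrects one term in the Nijenhuis identity of that paper. Section 4 proves the main theorem. It uses only Lemmas \ref{normal} and \ref{key}, and is independent of Section 3.

\section{Linear algebra of three-forms}

Let $V$ be a 6-dimensional real vector space with a volume form $\nu$. When a symplectic form $\omega$ is given, we take $\nu=\omega^3/3!$. Following \cite{H00,F24}, we attach to $\varphi\in\bigwedge^3V^*$ the quantities $K$, $F$ and $Q$ defined by
\begin{equation}\label{K}
\iota_{Kv}\nu=-\iota_v\varphi\wedge\varphi,\qquad F(u,v,w)=-2\varphi(Ku,v,w),\qquad Q\nu=-\varphi\wedge F.
\end{equation}
The form $\varphi$ is stable, that is, its $\mathrm{GL}(V)$-orbit is open, exactly when $Q\neq0$ \cite{H00}. We abbreviate $G=-F/2$. The identities in the first lemma are known \cite{H00,F24}, and we include their proof.

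\begin{lemma}\label{alg}
The tensor $F$ is a 3-form, $\tr K=0$, and $K^2=\frac Q4\,\mathrm{id}$. For every $v\in V$,
\begin{gather}
\iota_{Kv}\varphi=\iota_vG,\label{G}\\
\iota_v\varphi\wedge G+\varphi\wedge\iota_vG=0.\label{balance}
\end{gather}
\end{lemma}
\begin{proof}
The assertions are polynomial in $\varphi$, so it suffices to check them on an open set. Take $\varphi=\alpha+\beta$, where $\alpha=e^{123}$ and $\beta=e^{456}$ in some basis. These forms make up an open orbit: each $e^{ijk}$ arises from $\alpha$ or $\beta$ by replacing at most one factor, and so is tangent to the orbit.

Write $\alpha\wedge\beta=c\nu$. By (\ref{K}), $K=-c$ on $\spann\{e_1,e_2,e_3\}$ and $K=c$ on $\spann\{e_4,e_5,e_6\}$. Hence $G=c(\beta-\alpha)$ and $Q=4c^2$. Equation (\ref{G}) is the definition of $G$, and the two terms of (\ref{balance}) are $\pm c(\iota_v\alpha\wedge\beta-\iota_v\beta\wedge\alpha)$.
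\end{proof}

\begin{dfn}
A 3-form $\varphi$ on $(V,\omega)$ lies in $\clo_0^+$ if, for some basis $a^1,a^2,a^3,b^1,b^2,b^3$ of $V^*$,
\[\omega=\sum_ia^i\wedge b^i,\qquad \varphi=a^1\wedge b^2\wedge b^3+a^2\wedge b^3\wedge b^1+a^3\wedge b^1\wedge b^2.\]
We write $A_i,B_i$ for the dual basis of $V$.
\end{dfn}

\begin{lemma}\label{normal}
For $\varphi\in\clo_0^+$ we have
\[KA_i=0,\qquad KB_i=-2A_i,\qquad F=4\,b^1\wedge b^2\wedge b^3.\]
Thus $W:=\ker K=\img K=\ker F=\spann\{A_i\}$ is Lagrangian, and $\iota_X\iota_{X'}\varphi=0$ for $X,X'\in W$. On $W$ the tensors
\[g=\omega(K^{-1}\cdot,\cdot),\qquad \vol=\tfrac1{\sqrt2}F(K^{-1}\cdot,K^{-1}\cdot,K^{-1}\cdot)\]
do not depend on the choice of preimages under $K$, and
\[g=\tfrac12\sum_ia^i\otimes a^i,\qquad \vol=-\tfrac1{2\sqrt2}\,a^1\wedge a^2\wedge a^3.\]
In particular, $g$ is positive definite and $\vol$ is a Riemannian volume form for it.
\end{lemma}
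\begin{proof}
We have $\iota_{A_1}\varphi\wedge\varphi=b^2\wedge b^3\wedge\varphi=0$ and
\[\iota_{B_1}\varphi\wedge\varphi=(a^2\wedge b^3-a^3\wedge b^2)\wedge\varphi=2\,b^1\wedge a^2\wedge b^2\wedge a^3\wedge b^3=2\iota_{A_1}\nu.\]
Cyclic symmetry gives $K$. Then $F(B_i,\cdot,\cdot)=4\iota_{A_i}\varphi$ and $F(A_i,\cdot,\cdot)=0$, which gives $F$. The rest follows from $K^{-1}A_i=-\frac12B_i$ modulo $W$.
\end{proof}

The next lemma is the algebraic content of the main theorem.

\begin{lemma}\label{key}
Let $\varphi\in\clo_0^+$, and let $Y_1,Y_2,Y_3\in V$ satisfy $F(Y_1,Y_2,Y_3)=4$. Define 1-forms on $W$ by
\[\xi_j=\omega(\cdot,Y_j),\qquad \eta^j=\tfrac12\varphi(\cdot,Y_k,Y_l),\]
where $(j,k,l)$ is a cyclic permutation of $(1,2,3)$. Then
\begin{gather*}
g=\sum_j\xi_j\otimes\eta^j,\qquad \eta^j(KY_m)=-\delta^j_m,\\
\xi_1\wedge\xi_2\wedge\xi_3=8\,\eta^1\wedge\eta^2\wedge\eta^3=-2\sqrt2\,\vol.
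\end{gather*}
\end{lemma}
\begin{proof}
The matrix $P_{ij}=b^i(Y_j)$ has determinant 1, by the formula for $F$. On $W$, the coefficient of $a^i$ in $\xi_j$ is $P_{ij}$. Its coefficient in $2\eta^j$ is the $(i,j)$ cofactor of $P$, which is $(P^{-1})_{ji}$. So, as columns of 1-forms,
\[\xi=P^{T}a,\qquad \eta=\tfrac12P^{-1}a.\]
Also $KY_m=-2\sum_iP_{im}A_i$. Substituting these expressions and comparing with Lemma \ref{normal} gives all the identities.
\end{proof}

\section{Integrability of $K$ and $Q$}

In this section $M$ is a connected 6-manifold with a volume form $\nu$, and $\varphi$ is any smooth 3-form on it. The orbit type of $\varphi$ may vary from point to point. We write $\cll$ for the Lie derivative and keep the sign convention of \cite{F24} for the Nijenhuis tensor:
\[N_K(X,Y)=-K^2[X,Y]+K[KX,Y]+K[X,KY]-[KX,KY].\]
Fix a vector field $X$ and denote $\cll_X$ by a dot. Then
\begin{equation}\label{N}
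N_K(X,\cdot)=K\dot K-\cll_{KX}K.
\end{equation}

\begin{dfn}
The form $\varphi$ is \emph{$F$-harmonic} if $\ud\varphi=0$ and $\ud F=0$.
\end{dfn}

In \cite{F24} the form is also required to be primitive for a symplectic form. That is not needed in this section, and it is automatic for forms in $\clo_0^+$.

\begin{thm}\label{integ}
If $\varphi$ is $F$-harmonic, then $N_K=0$ and $Q$ is constant. In particular, $\varphi$ is stable either everywhere or nowhere.
\end{thm}
\begin{proof}
Put $v=X$ in (\ref{G}), in the first equation of (\ref{K}), and in (\ref{balance}), and apply $\ud$. Since $\varphi$, $G$ and $\nu$ are closed, Cartan's formula gives
\begin{equation}\label{three}
\cll_{KX}\varphi=\dot G,\qquad \cll_{KX}\nu=-\dot\varphi\wedge\varphi,\qquad \dot\varphi\wedge G-\varphi\wedge\dot G=0.
\end{equation}
Next put $v=Y$, and take Lie derivatives of (\ref{K}) along $KX$ and of (\ref{G}) along $X$. The terms in which $Y$ is differentiated cancel, leaving
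\begin{align*}
-\iota_{(\cll_{KX}K)Y}\nu&=\iota_Y\dot G\wedge\varphi+\iota_Y\varphi\wedge\dot G-\iota_{KY}(\dot\varphi\wedge\varphi),\\
\iota_{K\dot KY}\nu=-\iota_{\dot KY}\varphi\wedge\varphi&=\iota_{KY}\dot\varphi\wedge\varphi-\iota_Y\dot G\wedge\varphi.
\end{align*}
Adding these and using (\ref{N}) and (\ref{G}), we find
\[\iota_{N_K(X,Y)}\nu=\iota_Y\varphi\wedge\dot G+\dot\varphi\wedge\iota_YG=:T.\]
Set $T'=\iota_Y\dot\varphi\wedge G+\varphi\wedge\iota_Y\dot G$. The Lie derivative of (\ref{balance}) along $X$ says that $T'+T=0$. The contraction of the last equation in (\ref{three}) with $Y$ says that $T'-T=0$. Hence $T=0$ and $N_K=0$.

Finally, the trace of (\ref{N}) and Lemma \ref{alg} give, for any $\varphi$,
\[\tr N_K(X,\cdot)=\tfrac12X(\tr K^2)-(KX)(\tr K)=\tfrac34XQ.\]
So $N_K=0$ implies $\ud Q=0$.
\end{proof}

The last step is the usual trace identity for a Nijenhuis tensor. It shows that $K$-integrability by itself implies $Q$-integrability. Keeping the terms that contain $\ud\varphi$ and $\ud F$ gives a general formula, which we do not need later.

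\begin{prop}\label{identity}
Every 3-form $\varphi$ satisfies
\[\iota_{N_K(X,Y)}\nu=\iota_Y\iota_X\ud\varphi\wedge F+2\varphi\wedge(\iota_Y\iota_{KX}-\iota_X\iota_{KY})\ud\varphi+\varphi\wedge\iota_Y\iota_X\ud F.\]
\end{prop}
\begin{proof}
For a 4-form $\sigma$ and a 3-form $\tau$ we have $\sigma\wedge\tau=0$, so $\iota_v\sigma\wedge\tau=-\sigma\wedge\iota_v\tau$. By this rule, the right sides of the three equations in (\ref{three}) acquire the extra terms $E$, $2\iota_X\ud\varphi\wedge\varphi$ and $2R$ respectively, where
\[E=\iota_{KX}\ud\varphi-\iota_X\ud G,\qquad R=\iota_X\ud\varphi\wedge G-\varphi\wedge\iota_X\ud G.\]
The same rule and (\ref{G}) give $R+E\wedge\varphi=2\iota_X\ud\varphi\wedge G$. The preceding proof now yields $T=-\iota_YR$ and
\begin{align*}
\iota_{N_K(X,Y)}\nu&=T+\iota_YE\wedge\varphi+\iota_Y\varphi\wedge E+2\iota_{KY}(\iota_X\ud\varphi\wedge\varphi)\\
&=2\iota_YE\wedge\varphi-\iota_Y(R+E\wedge\varphi)+2\iota_{KY}(\iota_X\ud\varphi\wedge\varphi)\\
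&=2(\iota_YE+\iota_{KY}\iota_X\ud\varphi)\wedge\varphi-2\iota_Y\iota_X\ud\varphi\wedge G.
\end{align*}
It remains to substitute $E$ and $G=-F/2$.
\end{proof}

\begin{rmk}
The formula in \cite[Theorem 3.3]{F24} has a further term $-\ud\varphi\wedge\iota_Y\iota_XF$, which should be deleted. To see this, take $e^i=\ud t^i$ on $\mathbb R^6$ and
\[\omega=e^{12}+e^{34}+e^{56},\qquad \varphi=f(t^1)(e^{135}+e^{246}),\qquad X=e_1,\quad Y=e_3.\]
Every term in Proposition \ref{identity} vanishes, while the further term equals $\pm2f^3f'e^{12456}$. The correction has no effect on closed forms.
\end{rmk}

\section{The Lagrangian foliation and its Hessian structures}

Let $(M,\omega)$ be a symplectic 6-manifold and $\varphi$ an $F$-harmonic 3-form that lies in $\clo_0^+$ at each point. Lemma \ref{normal} provides a smooth Lagrangian subbundle
\[\clw=\ker K=\img K=\ker F\subset TM\]
with a positive definite metric $g$ and its volume form $\vol$. For sections $X,Y$ of $\clw$ and any vector field $Z$, consider the formulas
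\begin{align}
D_XY&=K[X,K^{-1}Y],\label{D}\\
\omega(\nabla^B_XY,Z)&=X\omega(Y,Z)+\omega([X,Z],Y).\label{B}
\end{align}
The first is Fei's connection and the second is the Bott connection. That they are well defined is part of the theorem.

\begin{thm}[Fei \cite{F24}]\label{main}
The bundle $\clw$ is tangent to a Lagrangian foliation. Every leaf $L$ is oriented by $\vol$ and has the following properties.
\begin{enumerate}
\item Formulas (\ref{D}) and (\ref{B}) define flat torsion-free connections on $L$, and $\vol$ is parallel for both.
\item In any affine coordinates for either connection, $g$ is locally the Hessian of a strictly convex function whose Hessian determinant is a positive constant.
\item The two Hessian structures are dual. That is,
\[Xg(Y,Y')=g(D_XY,Y')+g(Y,\nabla^B_XY')\]
for vector fields $X,Y,Y'$ on $L$, the average $\frac12(D+\nabla^B)$ is the Levi-Civita connection, and the local potentials can be chosen to be Legendre transforms of each other.
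\end{enumerate}
\end{thm}
\begin{proof}
\emph{The foliation.} For sections $X,X'$ of $\clw=\ker F$, the equation $\ud F=0$ gives $\cll_XF=0$, hence $\iota_{[X,X']}F=0$. By the Frobenius theorem there are local coordinates $(s,y)$ in which $\clw$ is spanned by the fields $\p/\p s^i$. In these coordinates $F=f\,\ud y^1\wedge\ud y^2\wedge\ud y^3$, where $f$ is nowhere zero and, since $\ud F=0$, depends only on $y$. Replacing $y^1$ by $\frac14\int f\,\ud y^1$, we arrange that $f=4$. Lemma \ref{key} then applies at every point to $Y_j=\p/\p y^j$. It gives two smooth coframes $\xi_j$ and $\eta^j$ on each slice $y=\mathrm{const}$.

\emph{The coordinates.} Let $S,S'$ be among the fields $\p/\p s^i$. Coordinate fields commute, and $\omega(S,S')=0$ and $\varphi(S,S',\cdot)=0$ by Lemma \ref{normal}. Therefore
\begin{align*}
0&=\ud\omega(S,S',Y_j)=S\xi_j(S')-S'\xi_j(S),\\
0&=\tfrac12\ud\varphi(S,S',Y_k,Y_l)=S\eta^j(S')-S'\eta^j(S).
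\end{align*}
So both coframes are closed on $L$. Locally $\xi_j=\ud x_j$ and $\eta^j=\ud p^j$ for two coordinate systems $x$ and $p$ on $L$, and Lemma \ref{key} becomes
\begin{equation}\label{all}
g=\sum_j\ud x_j\otimes\ud p^j,\qquad \ud x_1\wedge\ud x_2\wedge\ud x_3=8\,\ud p^1\wedge\ud p^2\wedge\ud p^3=-2\sqrt2\,\vol.
\end{equation}

\emph{The connections.} Let $X,Y$ be sections of $\clw$. Each $[X,Y_j]$ is again a section of $\clw$. By Lemma \ref{key}, every choice of $K^{-1}Y$ equals $-\sum_j\eta^j(Y)Y_j$ plus a section of $\clw$. Since $K$ annihilates $\clw$, we obtain $D_XY=-\sum_jX(\eta^j(Y))\,KY_j$, whatever the choice. The right side of (\ref{B}) is tensorial in $Z$ and vanishes for $Z$ in $\clw$. It therefore defines a section $\nabla^B_XY$ of the Lagrangian bundle $\clw$, which we compute by taking $Z=Y_j$. The two results are
\begin{equation}\label{flat}
\ud p^j(D_XY)=X\big(\ud p^j(Y)\big),\qquad \ud x_j(\nabla^B_XY)=X\big(\ud x_j(Y)\big).
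\end{equation}
Thus $D$ and $\nabla^B$ are the standard flat connections of the charts $p$ and $x$. Together with (\ref{all}), this proves part 1.

\emph{The potentials.} The symmetry of $g$ in (\ref{all}) says that $\sum_jx_j\,\ud p^j$ is closed, so locally it equals $\ud h$. The Legendre transform $h^*=\sum_jx_jp^j-h$ satisfies $\ud h^*=\sum_jp^j\,\ud x_j$. Hence $x_j=\p h/\p p^j$ and $p^j=\p h^*/\p x_j$. By (\ref{all}), $g$ is the Hessian of $h$ in the chart $p$ and of $h^*$ in the chart $x$, and
\[\det\left(\frac{\p^2h}{\p p^j\p p^k}\right)=8,\qquad \det\left(\frac{\p^2h^*}{\p x_j\p x_k}\right)=\frac18.\]
Both functions are strictly convex because $g>0$. An affine change of coordinates multiplies these determinants by positive constants, which proves part 2.

Finally, differentiating $g(Y,Y')=\sum_j\ud p^j(Y)\,\ud x_j(Y')$ along $X$ and using (\ref{flat}) gives the identity in part 3. Symmetrizing it in $Y,Y'$ shows that the torsion-free connection $\frac12(D+\nabla^B)$ preserves $g$, so it is the Levi-Civita connection.
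\end{proof}

\begin{rmk}
The curvature of the leaves is studied in \cite[Theorem 4.6]{F24} as an application of Theorem \ref{main}, and we do not revisit it. We only note that a compact leaf need not be a torus, contrary to what is stated there. On $\mathbb R^6/\mathbb Z^6$ take the constant forms of type $\clo_0^+$ with $a^i=\ud s^i$ and $b^i=\ud y^i$. They are preserved by the free involution
\[(s,y)\mapsto(s^1+\tfrac12,-s^2,-s^3,y^1,-y^2,-y^3).\]
In the quotient, the leaf $y=0$ is a compact flat manifold with first Betti number 1.
\end{rmk}

\end{document}
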